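\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\FO}{\textsf{FO}}
\newcommand{\MM}{\mathbf M}
\newcommand{\LL}{\mathbf L}
\newcommand{\UU}{\mathbf U}
\newcommand{\CC}{\mathscr C}
\newcommand{\bI}{\mathbb I}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}

\title{Saturated modeling limits for monadically stable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Braunfeld, Ne\v set\v ril and Ossona de Mendez proved that \FO-convergent sequences from a monadically stable class have modeling limits. We show that the ultraproduct of such a sequence is itself a modeling limit: it carries a standard Borel structure and a Borel measure for which every parameter-definable set is Borel and has its Loeb measure. This limit is saturated, universal, and unique up to isomorphism. The existence of such limits in all unary expansions of a class characterizes monadic stability. The main step is a totally Borel presentation of the saturated model of size continuum. It does not require superstability, and it also applies to the Shelah--Spencer theories of sparse random graphs.
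\end{abstract}
\maketitle

\section{Introduction}

A convergent sequence of finite structures has limit objects of two kinds. Its ultraproduct always exists and is rich in elements, but the Loeb measure on it lives on a non-standard probability space. Graphons and graphings live on standard spaces, and one obtains them from the ultraproduct by passing to a separable factor \cite{ES,HLS}. This paper asks when one structure can play both roles.

The setting is that of structural limits \cite{NO1,NO2}. Signatures are countable. For a finite structure $\MM$ and a first-order formula $\varphi$, let $\langle\varphi,\MM\rangle$ be the proportion of tuples that satisfy $\varphi$. A sequence $(\MM_n)$ is \emph{\FO-convergent} if all these proportions converge. The sentences that eventually hold then form its \emph{limit theory}. A structure on a standard Borel space is \emph{totally Borel} if all its definable relations are Borel. Together with a Borel probability measure $\nu$, it is a \emph{modeling}. A modeling $\LL$ is a \emph{modeling \FO-limit} of $(\MM_n)$ if
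\[
\nu^{\otimes k}(\varphi(\LL))=\lim_{n\to\infty}\langle\varphi,\MM_n\rangle
\]
for every formula $\varphi$ with $k\geq 0$ free variables. Our starting point is the following result.

\begin{theorem}[Braunfeld, Ne\v set\v ril, Ossona de Mendez \cite{BNO}]\label{thm:BNO}
An \FO-convergent sequence of finite structures taken from a monadically stable class has a modeling \FO-limit.
\end{theorem}

Their limit is an elementary substructure of an ultraproduct, assembled from countable pieces that are independent over a countable model. It can omit very simple types. For instance, if $\MM_n$ is an equivalence relation with $n$ classes of size $n$, then all but countably many of its classes are countable, so it is not $\aleph_1$-saturated. General constructions of Borel models \cite{Ste,BaL} do not provide $\aleph_1$-saturation either, and for linear orders it is impossible \cite{HS}.

We prove that, under the same hypothesis, the whole ultraproduct is a modeling. Write $\cont=2^{\aleph_0}$, and call a modeling \emph{saturated} if it is $\cont$-saturated. Finite modelings are saturated.

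\begin{theorem}\label{thm:main}
Let $(\MM_n)$ be an \FO-convergent sequence of finite structures from a monadically stable class, and let $\MM=\prod_U\MM_n$ for a non-principal ultrafilter $U$ on $\mathbb N$. Then $\MM$ carries a standard Borel structure and a Borel probability measure $\nu$ that make it a saturated modeling \FO-limit of $(\MM_n)$. For every $k$, the measure $\nu^{\otimes k}$ agrees with the Loeb measure on all parameter-definable subsets of $M^k$.

More generally, this holds for every \FO-convergent sequence whose limit theory is stable and has the union property.
\end{theorem}

The \emph{union property} (Definition~\ref{def:union}) says roughly that the union of two independent closed sets is closed. Besides monadically stable theories, it holds for the almost sure theory of $G(n,n^{-\alpha})$ with $\alpha\in(0,1)$ irrational. Theorem~\ref{thm:main} rests on a statement that does not mention finite structures, in which one Borel structure serves all measures at once.

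\begin{theorem}\label{thm:tb}
Let $T$ be a countable complete stable theory with the union property, and let $\MM$ be a saturated model of $T$ of cardinality $\cont$. Then there is a standard Borel structure on $M$ such that $\MM$ is totally Borel, and every finitely additive probability measure on the parameter-definable subsets of $M$ extends to a Borel probability measure.
\end{theorem}

Saturation singles out one modeling limit among the many that a sequence may have.

\begin{theorem}\label{thm:unique}
Let $(\LL,\nu)$ and $(\LL',\nu')$ be modeling \FO-limits of a sequence with stable limit theory, and suppose that $\LL'$ is saturated. Then there is an elementary embedding $f\colon\LL\to\LL'$ such that
\[
\nu^{\otimes k}(\varphi(\LL,\bar b))=\nu'^{\otimes k}(\varphi(\LL',f(\bar b)))
\]
for all $\varphi(x_1,\dots,x_k;\bar y)$ and all $\bar b$ in $L$. If $\LL$ is also saturated, then $f$ can be chosen to be an isomorphism.
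\end{theorem}

We do not claim that $f$ is Borel, nor that all Borel sets in Theorem~\ref{thm:main} are Loeb measurable.

It was conjectured in \cite{BNO} that monadic NIP is the exact condition for modeling limits to exist in all unary expansions of a class. For saturated limits, the exact condition is monadic stability. Let $\CC^+$ be the class of all expansions of members of $\CC$ by countably many unary predicates.

\begin{theorem}\label{thm:char}
For a class $\CC$ of finite structures, the following are equivalent:
\begin{enumerate}[(1)]
\item $\CC$ is monadically stable;
\item every non-principal ultraproduct of an \FO-convergent sequence in $\CC^+$ can be made into a modeling \FO-limit of that sequence;
\item every \FO-convergent sequence in $\CC^+$ has an $\aleph_1$-saturated modeling \FO-limit.
\end{enumerate}
If $\CC$ is a hereditary class of graphs, then $\CC^+$ may be replaced by $\CC$ in {\rm(2)} and {\rm(3)}.
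\end{theorem}

\subsection{Proof sketch and structure of the paper}

The natural way to saturate a model is to realize all types over it and repeat. For monadically stable theories, countably many rounds need not suffice, because these theories need not be superstable. An example is a sequence of equivalence relations, each splitting every class of the previous one into infinitely many classes. With $\omega_1$ rounds, the elements are naturally named by well-founded trees of unbounded countable rank, and such a set of trees is not Borel.

We therefore give up well-foundedness. An element of our model is an infinite labeled tree. Its subtrees are the countably many elements on which it depends, and its root label records their joint type. We keep those trees whose labels describe an independent system, which is a Borel condition. The type of a tuple of trees is then determined by stationarity, with no recursion along the trees. Any type over a countable set is realized by placing a new root above that set.

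The independence condition is modeled on Shelah's stable systems \cite[Chapter XII]{Sh}; see also the representations of stable models in \cite{CS}. Naming an object by the unfolding of its dependencies is a device from non-well-founded set theory \cite{Acz}. To obtain the measure, we follow the idea of \cite{BNO} of spreading it over an interval of independent realizations of each type over a countable model.

Section~\ref{sec:prelim} lists the facts we use, and Section~\ref{sec:bases} introduces the union property. The model is built in Section~\ref{sec:TB}. Theorems~\ref{thm:main}, \ref{thm:tb} and~\ref{thm:unique} are proved in Section~\ref{sec:measure}, and Theorem~\ref{thm:char} in Section~\ref{sec:converse}. Section~\ref{sec:conc} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Borel sets and measures}

In this subsection, $Y$ and $Z$ are standard Borel spaces.

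\begin{fact}[Lusin--Suslin; see {\cite[15.2]{Kec}}]\label{f:LS}
If a Borel subset of $Y\times Z$ is the graph of a partial function, then this function is Borel and has a Borel domain.
\end{fact}

\begin{fact}[Harrington--Shelah \cite{HS}; see also \cite{HMS}]\label{f:HS}
A Borel linear quasi-order on $Y$ has no strictly increasing sequence of length $\omega_1$.
\end{fact}

\begin{fact}[Vapnik--Chervonenkis; see {\cite[\S5.3 and Chapter 6]{Dud}}]\label{f:VC}
Let $R\subseteq Y\times Z$ be a Borel set whose sections $R^z\subseteq Y$ form a family of finite VC-dimension, and let $\nu$ be a Borel probability measure on $Y$. For $\nu^{\otimes\omega}$-almost every $(y_i)$, the frequencies $\frac1n|\{i<n: y_i\in R^z\}|$ converge to $\nu(R^z)$ uniformly in $z$.
\end{fact}

\subsection{Stability, monadic stability, and forking}

A complete theory $T$ is studied inside a sufficiently saturated and homogeneous model $\UU$. \emph{Definable} means definable with parameters, and $\acl$ is taken in the home sort. For a countable set $V$ of variables, $S_V(T)$ is the compact metrizable space of complete types in these variables.

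When $T$ is stable, $A\ind_C B$ means that $A$ and $B$ are forking-independent over $C$. We use the usual calculus \cite[Chapters 7--8]{TZ}: symmetry, monotonicity, transitivity, extension, finite character, and the equality of forking and dividing. As $T$ is countable, every type in finitely many variables is a non-forking extension of its restriction to some countable set. We also need the following.

\begin{fact}[see {\cite[Chapter 8]{TZ}}]\label{f:def}
Let $T$ be stable, $A$ a model, and $\varphi(x;\bar y)$ a formula.
\begin{enumerate}[(1)]
\item For every $\bar b$ there is a Boolean combination $\psi_{\bar b}(x)$ of instances of $\varphi$ over $A$ that agrees with $\varphi(x;\bar b)$ on $A$.
\item A type that does not fork over $A$ is finitely satisfiable in $A$. So is a complete $\varphi$-type over a larger model that is definable over $A$.
\end{enumerate}
\end{fact}

A theory is \emph{monadically stable} (\emph{monadically NIP}) if all expansions of its models by unary predicates are stable (NIP). A class $\CC$ has one of these properties if the set $T_\CC$ of sentences true throughout $\CC$ has it.

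\begin{fact}[Baldwin--Shelah \cite{BS}]\label{f:BS}
A stable, monadically NIP theory is monadically stable. If $T$ is monadically stable, then over any model:
\begin{enumerate}[(1)]
\item two sets are independent as soon as each element of one is independent from each element of the other;
\item dependence is transitive on single elements.
\end{enumerate}
\end{fact}

\subsection{Measures on definable sets}

A \emph{Keisler measure} on $M^k$ is a finitely additive probability measure on the definable subsets of $M^k$.

\begin{fact}[Keisler {\cite[\S1]{Kei2}}]\label{f:Kei}
Let $\MM$ be stable, $\varphi(\bar x;\bar y)$ a formula, and $\mu$ a Keisler measure on $M^{|\bar x|}$. There are countably many complete $\varphi$-types $p_i$ over $M$ and weights $w_i\geq0$ such that $\mu(\theta)=\sum_{i:\,p_i\vdash\theta}w_i$ for every Boolean combination $\theta$ of instances of $\varphi$ over $M$.
\end{fact}

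By stability, each of these types $p_i$ is definable over $M$.

On an ultraproduct $\MM$ of finite structures, the normalized counting measures induce the \emph{Loeb measures} $m_k$ on $M^k$. They are countably additive, and definable sets are measurable. By Keisler's Fubini theorem \cite{Kei1}, every definable $Z\subseteq M^{k+1}$, with sections $Z_a\subseteq M^k$, satisfies
\begin{equation}\label{eq:fubini}
m_{k+1}(Z)=\int m_k(Z_a)\,{\rm d}m_1(a).
\end{equation}

\section{Bases and the union property}\label{sec:bases}

In this section, $T$ is countable, complete and stable.

\begin{definition}\label{def:union}
A \emph{base} is an algebraically closed set over which every complete type is stationary. The theory $T$ has the \emph{union property} if $A\cup B$ is a base whenever $A$, $B$ and $C=A\cap B$ are countable bases with $A\ind_C B$.
\end{definition}

By the finite equivalence relation theorem, an algebraically closed set $A$ is a base if and only if
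\begin{itemize}
\item[$(*)$] for every $k$ and every $A$-definable equivalence relation on $\UU^k$ with finitely many classes, each class is $A$-definable.
\end{itemize}
Hence models are bases, and a directed union of bases is a base.

\begin{lemma}\label{lem:mon}
Every monadically stable theory has the union property.
\end{lemma}
\begin{proof}
We first show that if $A,B\supseteq C$ are countable and $A\ind_C B$, then every element $c$ satisfies $Ac\ind_C B$ or $A\ind_C Bc$. Choose a countable model $M_0\supseteq C$ with $M_0\ind_C ABc$. For subsets of $ABc$, independence over $C$ is equivalent to independence over $M_0$, so Fact~\ref{f:BS} applies. If $c$ is independent from each element of $B$, then $Ac\ind_C B$ by (1). Otherwise, (2) shows that $c$ is independent from each element of $A$, and so $A\ind_C Bc$.

Now let $A,B,C$ be as in Definition~\ref{def:union}. Let $c\in\acl(AB)$, and say $Ac\ind_C B$. Then $c\ind_A B$, so $c\in\acl(A)=A$. Thus $A\cup B$ is algebraically closed.

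By the first paragraph and induction, any finite tuple can be split into $\bar c$ and $\bar d$ with $A\bar c\ind_C B\bar d$. In particular, $\bar c\ind_A B$ and $\bar d\ind_B A\bar c$. Suppose that $\bar c'\bar d'$ realizes a non-forking extension of $\tp(\bar c\bar d/AB)$ to a set $E\supseteq AB$. By transitivity, $\bar c'\ind_A E$ and $\bar d'\ind_B E\bar c'$. Since $A$ is a base, the first relation determines $\tp(\bar c'/E)$. Since $B$ is a base, the second then determines $\tp(\bar d'/E\bar c')$. So $\tp(\bar c\bar d/AB)$ is stationary.
\end{proof}

\begin{example}
For irrational $\alpha\in(0,1)$, the almost sure theory of $G(n,n^{-\alpha})$ is complete \cite{SS}, and it is the stable theory of a generic structure \cite{BShi,BS2}. It has weak elimination of imaginaries, so its bases are its algebraically closed sets. Moreover, two such sets that are independent over their intersection have an algebraically closed union. (See \cite{BShi,VY} for both facts.) Hence this theory has the union property.
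\end{example}

The next lemma is the source of all the measurability in the construction.

\begin{lemma}\label{lem:borelcond}
Let $N$ be a set named by constants, let $V$ be countable, and let $V_1,V_2\subseteq V$. For $t\in S_V(T)$ realized by $(a_v)$, put $A_i=\{a_v:v\in V_i\}$ and $C=N\cup(A_1\cap A_2)$. Then ``$N\cup A_1$ is a base'' and ``$A_1\ind_C A_2$'' are Borel conditions on $t$.
\end{lemma}
\begin{proof}
The set $N\cup A_1$ is algebraically closed if and only if every formula over it with exactly $m<\omega$ solutions has $m$ distinct solutions in it. It satisfies $(*)$ if and only if, for every formula over it that defines an equivalence relation with exactly $m$ classes, some $m$ formulas over it define these classes. Both statements are countable Boolean combinations of clopen conditions on $t$.

Independence fails if and only if some formula $\varphi(\bar x;\bar b)$, with $\bar b$ in $A_2$, holds of a tuple in $A_1$ and divides over $C$. By compactness, $\varphi(\bar x;\bar b)$ divides over $C$ if and only if there is $k$ with the following property. For every $n$ and every $\theta(\bar y;\bar c)\in\tp(\bar b/C)$, there are solutions $\bar b_1,\dots,\bar b_n$ of $\theta(\bar y;\bar c)$ such that any $k$ of the formulas $\varphi(\bar x;\bar b_i)$ are inconsistent. For fixed $\varphi,k,n,\theta$, the existence of such solutions is a first-order property of $\bar c$. Also, $a_v\in C$ is an open condition on $t$. All remaining quantifiers range over countable sets.
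\end{proof}

\section{Saturated totally Borel models}\label{sec:TB}

Let $T$ be a countable complete stable theory with infinite models and the union property. Name a countable model $N$ by constants. The bases of the expanded theory are the old bases that contain $N$, so the union property persists. From now on $T$ is the expanded theory, and we omit $N$ when writing independence. Let $\bI=[0,1]$.

\subsection{Codes and sound maps}

Let $W=\omega^{<\omega}$ be the set of finite words over $\omega$, with empty word $\epsilon$. A \emph{code} is an element of the Polish space
\[
\Omega=\bigl(S_W(T)\times\bI\times\omega\bigr)^W.
\]
For a code $x$, the first coordinate of the root label $x(\epsilon)$ is denoted by $\tau(x)$, and the second is called the \emph{seed} of $x$. For $w\in W$, define the code $x^w$ by $x^w(u)=x(wu)$. Then $(x^w)^u=x^{wu}$.

A set $D\subseteq\Omega$ is \emph{closed} if $x^w\in D$ for all $x\in D$ and $w\in W$. In this section, ``closed'' always has this meaning for sets of codes. Unions and intersections of closed sets are closed. The least closed set containing $x$ is the countable set $[x]=\{x^w:w\in W\}$. A closed set is \emph{finitely generated} if it has the form $[x_1]\cup\dots\cup[x_k]$ with $k\geq 0$. Note that a closed subset of a finitely generated set need not be finitely generated.

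\begin{definition}
Let $D$ be closed. An injective map $f\colon D\to\UU\setminus N$ is \emph{sound} if
\begin{enumerate}[(S1)]
\item for every $x\in D$, the family $(f(x^w))_{w\in W}$ realizes $\tau(x)$;
\item for every closed $E\subseteq D$, the set $N\cup f(E)$ is a base;
\item for all closed $E,F\subseteq D$, we have $f(E)\ind_{f(E\cap F)}f(F)$.
\end{enumerate}
Let $X$ be the set of codes $x$ such that $[x]$ admits a sound map.
\end{definition}

Soundness depends only on the type of $f$, meaning the type of the family $(f(x))_{x\in D}$. It is inherited by restrictions to closed subsets, so $X$ is closed.

\begin{lemma}\label{lem:fg}
It suffices to check {\rm(S2)} and {\rm(S3)} for finitely generated $E$ and $F$.
\end{lemma}
\begin{proof}
For (S2), use that directed unions of bases are bases. For (S3), suppose that $\varphi(\bar a;\bar b)$ holds, with $\bar a$ in $f(E)$ and $\bar b$ in $f(F)$. Choose finitely generated $E'\subseteq E$ and $F'\subseteq F$ whose images contain these tuples. Then $\varphi(\bar x;\bar b)$ does not fork over $f(E'\cap F')$, and hence does not fork over $f(E\cap F)$.
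\end{proof}

\begin{lemma}\label{lem:uniq}
Any two sound maps on a closed set $D$ have the same type.
\end{lemma}
\begin{proof}
A type is determined by its finite restrictions, so we may assume that $D$ is finitely generated. We use induction on the number of generators, starting from $D=\emptyset$. Write $D=A\cup[x]$, where $A$ has fewer generators, and let $f$ and $g$ be sound on $D$. By the inductive hypothesis, we may assume after an automorphism that $f$ and $g$ agree on $A$.

Put $C=A\cap[x]$. By (S1), the restrictions of $f$ and $g$ to $[x]$ have the same type, and therefore the same type over $N\cup f(C)$. This set is a base by (S2), and both restrictions are independent from $f(A)$ over it by (S3). By stationarity, they have the same type over $f(A)$.
\end{proof}

\begin{lemma}\label{lem:exist}
The set $X$ admits a sound map.
\end{lemma}
\begin{proof}
It is enough to find a sound map on every finitely generated subset of $X$. Indeed, the types of these maps cohere by Lemma~\ref{lem:uniq}, and a realization of their union is sound by Lemma~\ref{lem:fg}. By induction on the number of generators, we only have to show that if two countable closed sets $A$ and $B$ admit sound maps $f$ and $g$, then so does $A\cup B$.

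Put $C=A\cap B$. By Lemma~\ref{lem:uniq}, we may assume that $f$ and $g$ agree on $C$. By extension, we may also assume that $f(A)\ind_{f(C)}g(B)$. As $N\cup f(C)$ is algebraically closed, $f(A)\cap g(B)=f(C)$. So $f\cup g$ is injective, and it clearly satisfies (S1). We identify subsets of $A\cup B$ with their images.

We first prove a special case of (S3):
\begin{equation}\label{eq:special}
E\ind_{E\cap G}G\qquad\text{for all closed $E,G\subseteq A\cup B$ with $A\subseteq G$.}
\end{equation}
Since $A\ind_C B$ and $C\subseteq G\cap B\subseteq B$, we have $E\cap B\ind_{G\cap B}G$. By (S3) in $B$, we have $E\cap B\ind_{E\cap G\cap B}G\cap B$. Transitivity gives $E\cap B\ind_{E\cap G\cap B}G$, and hence $E\cap B\ind_{E\cap G}G$. As $E=(E\cap B)\cup(E\cap G)$, this proves \eqref{eq:special}.

Now let $E,F\subseteq A\cup B$ be any closed sets. Applying \eqref{eq:special} to $F$ and $A$ gives $E\cap A\ind_{F\cap A}F$. By (S3) in $A$, we have $E\cap A\ind_{E\cap F\cap A}F\cap A$. Hence $E\cap A\ind_{E\cap F\cap A}F$, and so
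\[
E\cap A\ind_{E\cap F}F.
\]
Applying \eqref{eq:special} to $E$ and $F\cup A$ gives
\[
E\ind_{(E\cap F)\cup(E\cap A)}F.
\]
By symmetry and transitivity, the last two relations yield $E\ind_{E\cap F}F$. This is (S3).

Finally, let $E\subseteq A\cup B$ be closed. After adding $N$, the sets $E\cap A$, $E\cap B$ and their intersection $E\cap C$ are bases. We have just shown that $E\cap A\ind_{E\cap C}E\cap B$. By the union property, $N\cup E$ is a base. This is (S2).
\end{proof}

Fix a sound map on $X$, and use it to identify $X$ with a subset of $\UU$. Put $M=N\sqcup X$.

\begin{lemma}\label{lem:borel}
The set $X$ is Borel in $\Omega$, so that $M$ is a standard Borel space. For every $k$, the map $\bar a\mapsto\tp(\bar a)$ is Borel on $M^k$.
\end{lemma}
\begin{proof}
Let $V=\{v_{j,w}:j<k,\ w\in W\}$. Let $R_k\subseteq\Omega^k\times S_V(T)$ consist of the pairs $(\bar x,t)$ such that $t$ is the type of $(f(x_j^w))_{j,w}$ for some sound map $f$ on $\bigcup_{j<k}[x_j]$. Membership in $R_k$ amounts to the following conditions:
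\begin{itemize}
\item $t$ contains $v_{j,w}=v_{j',w'}$ exactly when $x_j^w=x_{j'}^{w'}$, and $t$ contains $v_{j,w}\neq c$ for all $c\in N$;
\item for all $j$ and $w$, the restriction of $t$ to $(v_{j,wu})_{u\in W}$ is $\tau(x_j^w)$;
\item (S2) and (S3) hold for finitely generated subsets.
\end{itemize}
The first two conditions are plainly Borel. Each finitely generated subset is enumerated by the variables $v_{j,wu}$, where $(j,w)$ ranges over a finite set and $u$ over $W$. There are countably many such sets of variables, so the third condition is Borel by Lemma~\ref{lem:borelcond}.

By Lemma~\ref{lem:uniq}, $R_k$ is the graph of a partial function, so Fact~\ref{f:LS} applies. The domain of $R_1$ is $X$, which is therefore Borel. The function given by $R_k$ computes the types of tuples in $X^k$. Tuples with entries in $N$ reduce to this case, as $N$ is a countable set of constants.
\end{proof}

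\subsection{Realizing types}

It remains to show that there are enough codes in $X$.

\begin{lemma}\label{lem:realize}
Let $D\subseteq X$ be countable and closed, and put $A=N\cup D$. There is a Borel map $e\colon S_1(A)\times\bI\to M$ with the following property. If $D'$ is closed, $D\subseteq D'\subseteq X$, and $r$ is not the seed of any element of $D'$, then for every $p\in S_1(A)$,
\[
e(p,r)\models p\qquad\text{and}\qquad e(p,r)\ind_A D'.
\]
\end{lemma}
\begin{proof}
If $p$ is the type of an element of $A$, let $e(p,r)$ be that element. For the other types, if $r$ is the seed of an element of $D$, let $e(p,r)$ be a fixed element of $N$. These cases concern countably many $p$ and countably many $r$, respectively. Assume from now on that neither occurs.

\emph{Choosing a model.}
List the formulas over $A$ in the variables $y,v_0,v_1,\dots$ as $\theta_i(y;v_0,\dots,v_{i-1})$ for $i\geq1$, with repetitions allowed. Let $\Gamma$ be the set of Henkin axioms
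\[
\exists y\,\theta_i(y;v_0,\dots,v_{i-1})\rightarrow\theta_i(v_i;v_0,\dots,v_{i-1}).
\]
The set $p(v_0)\cup\Gamma$ is consistent. By the Tarski--Vaught test, each of its realizations enumerates a model containing $A$. Complete it to a type $q_p$ over $A$ by running through a fixed list of formulas, adding each one when this is consistent and its negation otherwise. The map $p\mapsto q_p$ is Borel, because consistency of a given formula with $p\cup\Gamma$ is a closed condition on $p$.

Take a realization $(b_i)_{i<\omega}$ of $q_p$, and replace each entry that lies in $N$ by $b_0$. Put $B=\{b_i:i<\omega\}$. Then $N\sqcup B$ is a model, $D\subseteq B$, and $b_0\notin D$ realizes $p$.

\emph{Coding its elements.}
For $c\in B$ and $i<\omega$, put $c\cdot i=c^{\,i}$ if $c\in D$, and $c\cdot i=b_i$ otherwise. This extends to a right action $(c,w)\mapsto c\cdot w$ of the free monoid $W$ on $B$. Define
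\[
\ell(c)=
\begin{cases}
c(\epsilon)&\text{if }c\in D,\\
\bigl(\tp((c\cdot w)_{w\in W}),\ r,\ \min\{i:b_i=c\}\bigr)&\text{if }c\in B\setminus D,
\end{cases}
\]
and let $\widehat c$ be the code $w\mapsto\ell(c\cdot w)$. Then $\widehat c^{\,w}=\widehat{c\cdot w}$, and $\widehat c=c$ for $c\in D$. For $c\notin D$, the code $\widehat c$ has seed $r$, so it is not in $D$, and the last coordinate of its root label determines $c$. Thus $c\mapsto\widehat c$ is a bijection from $B$ onto a closed set $\widehat B\supseteq D$.

We claim that its inverse is sound. Condition (S1) holds on $D$ because $D\subseteq X$, and outside $D$ by the definition of $\ell$. For $c\notin D$ we have $[\widehat c\,]=\widehat B$, so every proper closed subset of $\widehat B$ is contained in $D$. Conditions (S2) and (S3) are already known inside $D$. For $\widehat B$ itself, (S2) holds because $N\cup B$ is a model, and (S3) is trivial. This proves the claim. In particular, $\widehat B\subseteq X$.

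\emph{The map $e$.}
Set $e(p,r)=\widehat{b_0}$. The inclusion of $\widehat B$ in $\UU$ and the map $\widehat c\mapsto c$ are both sound, and they agree on $D$. By Lemma~\ref{lem:uniq}, $e(p,r)$ has the same type over $A$ as $b_0$, namely $p$. If $r$ is not a seed in $D'$, then $\widehat B\cap D'=D$, and (S3) gives $e(p,r)\ind_A D'$.

Finally, for each $w\in W$, the least index $i$ with $b_i=b_0\cdot w$ is a Borel function of $q_p$. Indeed, it is computed from the equalities among the $b_i$ and between the $b_i$ and the elements of $A$. Hence each coordinate $\ell(b_0\cdot w)$ of $e(p,r)$ depends only on $(q_p,r)$, and does so in a Borel way.
\end{proof}

\begin{theorem}\label{thm:model}
The set $M$ is the domain of an elementary substructure $\MM\prec\UU$ that is totally Borel, has cardinality $\cont$, and is saturated.
\end{theorem}
\begin{proof}
Let $p$ be a $1$-type over a subset of $M$ of size less than $\cont$. Extend it to a complete type over $N\cup D'$, where $D'\subseteq X$ is closed and $|D'|<\cont$. Choose a countable closed $D\subseteq D'$ such that $p$ does not fork over $A=N\cup D$, and choose $r\in\bI$ that is not a seed in $D'$. By Lemma~\ref{lem:realize}, $e(p|_A,r)$ realizes a non-forking extension of $p|_A$ to $N\cup D'$. Since $A$ is a base, this extension is $p$.

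It follows that $\MM\prec\UU$ by the Tarski--Vaught test, and that $\MM$ is $\cont$-saturated. As $M$ is infinite and $|\Omega|=\cont$, we get $|M|=\cont$. Relations definable without parameters are Borel by Lemma~\ref{lem:borel}, and the other definable relations are sections of these.
\end{proof}

\section{Extending the measure}\label{sec:measure}

\begin{proof}[Proof of Theorem~\ref{thm:tb}]
Saturated models of $T$ of the same cardinality are isomorphic. So we may take $\MM$ to be the model of Theorem~\ref{thm:model}, whose extra constants do not change the definable sets.

Let $\mu$ be a Keisler measure on $M$. Apply Fact~\ref{f:Kei} to each formula $\varphi(x;\bar y)$. The resulting countably many types are all definable over some countable subset of $M$. By alternately passing to a countable elementary substructure and to a closed set, enlarge this subset to a countable model $A=N\cup D$ with $D$ closed. The restriction of $\mu$ to $A$-definable sets determines a Borel probability measure $\mu_A$ on $S_1(A)$. Let $e$ be given by Lemma~\ref{lem:realize}, let $\lambda$ be Lebesgue measure on $\bI$, and define the pushforward
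\[
\nu=e_*(\mu_A\otimes\lambda).
\]

Fix a formula $\varphi(x;\bar b)$ over $M$, and let $\psi=\psi_{\bar b}$ be as in Fact~\ref{f:def}(1). No element of $A$ distinguishes $\varphi(x;\bar b)$ from $\psi(x)$, and so no type finitely satisfiable in $A$ does. By Fact~\ref{f:def}(2), this applies to the $\varphi$-types that make up $\mu$. Therefore $\mu(\varphi(\MM,\bar b))=\mu(\psi(\MM))$.

Next, choose a countable closed $D'\supseteq D$ with $\bar b$ in $N\cup D'$. For $r$ outside the countable set of seeds of $D'$, and for every $p\in S_1(A)$, the element $e(p,r)$ realizes $p$ and is independent from $\bar b$ over $A$. By Fact~\ref{f:def}(2) again, it satisfies $\varphi(x;\bar b)$ exactly when $\psi\in p$. Hence
\[
\nu(\varphi(\MM,\bar b))=\mu_A(\{p:\psi\in p\})=\mu(\psi(\MM))=\mu(\varphi(\MM,\bar b)).\qedhere
\]
\end{proof}

To apply this to ultraproducts without assuming the continuum hypothesis, we need them to be saturated. The argument is classical (compare \cite[Chapter VI]{Sh} and \cite{FHS}), and we include it for ultraproducts of finite structures.

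\begin{lemma}\label{lem:ultra}
Let $\MM=\prod_U\MM_n$ be an infinite ultraproduct of finite structures over $\mathbb N$. If $\MM$ is stable, then it is saturated of cardinality $\cont$.
\end{lemma}
\begin{proof}
Recall that $\MM$ is $\aleph_1$-saturated, and that an infinite ultraproduct of finite sets over $\mathbb N$ has cardinality $\cont$. Let $p$ be a $1$-type over $B\subseteq M$ with $|B|<\cont$, and extend it to $p'\in S_1(M)$. We may assume that $p'$ is not realized in $M$. Choose a countable model $A\subseteq M$ over which $p'$ does not fork, and choose $a_i\in M$ realizing the restriction of $p'$ to $Aa_0\dots a_{i-1}$, for $i<\omega$. This Morley sequence is an infinite indiscernible set, and each formula of $p'$ holds of all but finitely many of its terms.

Represent $a_i$ by a sequence $(a_i(n))_n$, and enumerate the parameter-free formulas. Let $U_m$ be the set of $n\geq m$ such that $a_0(n),\dots,a_{m-1}(n)$ are distinct and each of the first $m$ formulas holds of the same tuples among them as among $a_0,\dots,a_{m-1}$. These sets decrease and belong to $U$. Put $m(n)=\max\{m:n\in U_m\}$ and
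\[
J=\prod\nolimits_U\{a_i(n):i<m(n)\},
\]
ignoring the indices with $m(n)=0$. Then $J$ contains every $a_i$, so $|J|=\cont$. By \L o\'s's theorem, $J$ is an indiscernible set.

By stability, every definable set meets $J$ in a finite or cofinite subset. So each formula of $p$ fails on only finitely many elements of $J$. As $p$ has fewer than $\cont$ formulas, some element of $J$ realizes $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mon}, it suffices to prove the general statement. The case of a finite $\MM$ is trivial. Otherwise, Lemma~\ref{lem:ultra} and Theorem~\ref{thm:tb} make $\MM$ a saturated totally Borel structure, with a Borel probability measure $\nu$ that agrees with $m_1$ on definable sets.

Suppose that $\nu^{\otimes k}$ and $m_k$ agree on definable sets, and let $Z\subseteq M^{k+1}$ be definable. Apply Fact~\ref{f:Kei} to $m_k$ and to a formula defining the sections $Z_a$. Since the types obtained are definable, there are definable sets $Y_i\subseteq M$ and weights $w_i\geq0$ such that
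\[
\nu^{\otimes k}(Z_a)=m_k(Z_a)=\sum_i w_i1_{Y_i}(a)\qquad\text{for all }a\in M.
\]
Integrating and using \eqref{eq:fubini}, we get
\[
\nu^{\otimes(k+1)}(Z)=\sum_iw_i\,\nu(Y_i)=\sum_iw_i\,m_1(Y_i)=m_{k+1}(Z).
\]
So the measures agree on definable sets in every dimension. Finally, $\MM$ satisfies the limit theory, and $m_k(\varphi(\MM))=\lim_U\langle\varphi,\MM_n\rangle=\lim_n\langle\varphi,\MM_n\rangle$.
\end{proof}

Uniqueness follows by recovering the measure from a random sample.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Call $\bar a\in L^\omega$ \emph{typical} if, for all $k$, all $\varphi(x_1,\dots,x_k;\bar y)$ and all $\bar b$ in $L$,
\[
\nu^{\otimes k}(\varphi(\LL,\bar b))=\lim_{n\to\infty}\frac1n\bigl|\{i<n:\LL\models\varphi(a_{ki},\dots,a_{ki+k-1};\bar b)\}\bigr|.
\]
Stable formulas have finite VC-dimension. By Fact~\ref{f:VC}, there is a Borel set $Z\subseteq L^\omega$ of full measure that consists of typical sequences. Choose $Z'\subseteq(L')^\omega$ in the same way.

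The two modelings give every formula the same probability. Hence the type of a random sequence has the same distribution on $S_\omega(T)$ in both, where $T$ is the limit theory. The images of $Z$ and $Z'$ in $S_\omega(T)$ are analytic sets of full measure, so they intersect. Choose $\bar a\in Z$ and $\bar a'\in Z'$ with the same type.

Since $|L|\leq\cont$ and $\LL'$ is $\cont$-saturated, the map $\bar a\mapsto\bar a'$ extends to an elementary embedding $f$. If both modelings are saturated, a back-and-forth argument makes $f$ an isomorphism. The frequency of $\varphi(\bar x;\bar b)$ along $\bar a$ equals that of $\varphi(\bar x;f(\bar b))$ along $\bar a'$, and so the two measures are equal.
\end{proof}

\section{Obstructions to saturation}\label{sec:converse}

The converse rests on Fact~\ref{f:HS}, whose use to limit the saturation of Borel models is classical; see \cite{Ste}. The following three results supply the orders to which we apply it.

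\begin{fact}\label{f:orders}
\leavevmode
\begin{enumerate}[(1)]
\item {\rm(Simon \cite{Sim})} Let $T$ be a countable unstable NIP theory. Over some countable set of parameters, there are a partial type $\pi(x)$ and a disjunction of formulas $x\preceq y$ that defines a linear quasi-order with infinitely many classes on the realizations of $\pi$.
\item {\rm(\cite[Proposition 4.9]{BrL}; see \cite[\S2.5]{BNO})} If $\CC$ is not monadically stable, then there is a formula $\varphi(x,y)$ such that, for every $n$, some member of $\CC^+$ has elements $a_1,\dots,a_n$ with $\varphi(a_i,a_j)\Leftrightarrow i\leq j$.
\item {\rm(Dreier, M\"ahlmann, Toru\'nczyk \cite{DMT})} If a hereditary class $\CC$ of graphs is not monadically NIP, then there are formulas $\delta(x)$ and $\eta(x,y)$ such that every finite graph is isomorphic to the graph defined by $\eta$ on $\delta(G)$, for some $G\in\CC$.
\end{enumerate}
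\end{fact}

\begin{lemma}\label{lem:obstruction}
Let $\LL$ be an $\aleph_1$-saturated totally Borel structure. Then no infinite linear order is definable in $\LL$. If $\LL$ is NIP, then it is stable.
\end{lemma}
\begin{proof}
If either assertion fails, there are $\pi$ and $\preceq$ as in Fact~\ref{f:orders}(1). By saturation, we may assume that their parameters lie in $L$. Then $\pi(\LL)$ is a Borel set, and $\preceq$ is a Borel linear quasi-order on it. The strict relation $y\not\preceq x$ is type-definable and has arbitrarily long finite chains. By compactness, the partial type of a strictly increasing $\omega_1$-sequence of realizations of $\pi$ is consistent. A completion of this type can be realized in $\LL$ one variable at a time, since each step involves only countably many parameters. This contradicts Fact~\ref{f:HS}.
\end{proof}

\begin{corollary}\label{cor:nip}
An \FO-convergent sequence from a monadically NIP class has an $\aleph_1$-saturated modeling \FO-limit if and only if its limit theory is stable.
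\end{corollary}
\begin{proof}
Necessity is Lemma~\ref{lem:obstruction}. If the limit theory is stable, then it is monadically stable by Fact~\ref{f:BS}. Now apply Lemma~\ref{lem:mon} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $\CC$ is monadically stable, then so is $\CC^+$. Hence (1) implies (2) by Theorem~\ref{thm:main}. Also, (2) implies (3), because the ultraproducts in question are $\aleph_1$-saturated. Both implications hold for $\CC$ in place of $\CC^+$.

Suppose that (1) fails. Take the structures given by Fact~\ref{f:orders}(2), and mark $a_1,\dots,a_n$ with a unary predicate that does not occur in $\varphi$. Pass to an \FO-convergent subsequence. Every model of its limit theory defines an infinite linear order, so (3) fails by Lemma~\ref{lem:obstruction}.

Finally, let $\CC$ be a hereditary class of graphs that is not monadically stable. We must find such a sequence in $\CC$ itself.

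If $\CC$ is monadically NIP, then $T_\CC$ has an unstable completion $T$ by Fact~\ref{f:BS}. Each sentence of $T$ holds in some member of $\CC$, so $T$ is the limit theory of an \FO-convergent sequence in $\CC$. Corollary~\ref{cor:nip} applies to this sequence.

Otherwise, use Fact~\ref{f:orders}(3) to choose $G_n\in\CC$ in which $\delta$ and $\eta$ define the half-graph with vertices $a_1,\dots,a_n,b_1,\dots,b_n$ and edges $a_ib_j$ for $i\leq j$. In this half-graph, the $n$ neighbors of $b_n$ are linearly ordered by inclusion of their neighborhoods. So one fixed formula, with one parameter, defines a linear order of size $n$ in $G_n$. Pass to an \FO-convergent subsequence. In an $\aleph_1$-saturated model of its limit theory, some value of the parameter defines an infinite linear order. Lemma~\ref{lem:obstruction} finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

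Theorem~\ref{thm:char} determines when saturated modeling limits exist for classes closed under unary expansions and for hereditary classes of graphs. For a single theory our answer is incomplete. Among NIP theories, stability is necessary by Lemma~\ref{lem:obstruction}, but we have proved it sufficient only together with the union property.

\begin{problem}
Does every countable stable theory with infinite models have a saturated totally Borel model of cardinality $\cont$?
\end{problem}

The union property is used once, at the end of the proof of Lemma~\ref{lem:exist}. Without it, the union of two independent closed sets can have algebraic elements, real or imaginary, that belong to neither. These would have to be named in a Borel way, compatibly with all smaller closed sets. Since the codes are not well-founded, this cannot be done by recursion, and we do not know a substitute.

\end{document}
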